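\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{{\cal D}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cU}{{\cal U}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{\partial}
\newcommand{\ci}{C^{\infty}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\hx}{\hat\xi}
\newcommand{\bx}{\ \rule{1.5mm}{2.5mm}\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Homomorphisms of\\ classical into quantum Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the Lie algebra homomorphisms from the Poisson algebra $\ci(P)$ of a symplectic manifold, and from the Poisson algebra $S(M)$ of polynomial functions on $P=T^*M$, into the algebra $\D(N)$ of differential operators of an arbitrary manifold $N$. No continuity, locality or bound on the order is assumed. On a dense open subset of $N$ they are, up to a character, commuting sums of prequantizations twisted by jets. There is exactly one further kind of summand, which exists only for $S(M)$ with $\dim M=1$.

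It follows that a non-trivial homomorphism requires $\dim N\ge\dim P$. For $\ci(P)$, equality forces the Kostant--Souriau formula on the whole of $N$.
\end{abstract}

\section{Introduction}

Since the theorem of Pursell and Shanks \cite{PS}, isomorphisms have been determined for many Lie algebras of geometric origin: for vector fields \cite{Am,G}, for the Poisson algebra $\ci(P)$ of a symplectic manifold \cite{AG}, and, by Grabowski and Poncin \cite{GP}, for the quantum Poisson algebra $\D(M)$ of differential operators and its classical limit $S(M)=Pol(T^*M)$.

These results compare two classical or two quantum algebras. To find the homomorphisms from a classical algebra into a quantum one is Dirac's quantization problem. Prequantization \cite{vH,Ko,So} solves it by operators in $\dim P$ variables, twice as many as quantum mechanics uses, and other representations are known \cite{Ch}. The obstructions of Groenewold and van Hove \cite{Gr,vH} and their successors \cite{Jo,GGT,GGG} exclude solutions with some further property, usually the irreducibility of a set of basic observables. To our knowledge, the solutions themselves have not been classified.

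The aim of this paper is to classify those given by scalar differential operators, on any manifold $N$ and under no hypothesis except the preservation of brackets. We obtain explicit formulas on a dense open subset of $N$, for $\ci(P)$ in Theorem \ref{tP} and for $S(M)$ in Theorem \ref{tS}. For $\dim M=1$ the list contains an unexpected member, in which the potential $2/t^2$ is added to prequantization. Three consequences follow. All homomorphisms are continuous. Quantization in fewer than $\dim P$ variables is impossible, whether irreducible or not. For $\ci(P)$, in exactly $\dim P$ variables, the Kostant--Souriau construction and its integrality condition are forced globally. For operators on vector bundles of higher rank we prove only the dimension bound of Theorem \ref{tE}. Results in a similar spirit for groups of diffeomorphisms can be found in \cite{Hu,CM}.

Sections 2 and 3 contain the tools and the model homomorphisms. In Section 4 we extract from an abstract homomorphism a smooth map into the underlying manifold. The use of subalgebras of finite codimension for this purpose comes from \cite{Am,G,AG}. The new difficulty is that the order of the operators is not known to be bounded. Sections 5 and 6 treat $\ci(P)$ and $S(M)$ by evaluating the homomorphism on exponentials and comparing degrees. Section 7 draws the global conclusions.

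\section{Definitions and tools}

Manifolds are smooth, Hausdorff and second countable. Functions and operators have complex coefficients, and homomorphisms are $\C$-linear; real ones are covered by complexification. We write $\D(N)$ for the scalar differential operators on $N$ and $\D(N,E)$ for those on a vector bundle $E$. Their order need only be locally bounded. In local arguments we restrict them to a non-empty relatively compact open set $O$, where it is finite. The \textit{value} $B_y$ of an operator at $y$ is the map $\varphi\mapsto(B\varphi)(y)$. The operators with $B_y=0$ form a right ideal, hence a Lie subalgebra.

The symbol $\cS$ stands for $\ci(P)$, where $(P,\omega)$ is connected symplectic of dimension $2n>0$, or for $S(M)=\bigoplus_dS_d$, where $M$ is connected of dimension $n>0$ and $P=T^*M$. In Darboux coordinates $z=(x,\xi)$,
\[\omega=\sum dx^i\wedge d\xi_i,\qquad \{f,g\}=H_f(g)=\sum(f_{\xi_i}g_{x^i}-f_{x^i}g_{\xi_i}).\]
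The \textit{base} $X$ is $P$ in the first case and $M$ in the second. Its coordinates $u$ are $z$, resp. $x$. For a coordinate ball $U\subset X$, we let $\cS(U)$ be $\ci(U)$, resp. $S(U)$.

Leibniz's rule gives
\begin{equation}\label{id}\{wa,b\}-\{a,wb\}=\{w,ab\}.\end{equation}
In particular, if $\xi_v=\sum v^i\xi_i$, and if $h,w$ are functions of $x$ with $\{\xi_v,w\}=1$, then
\begin{equation}\label{id2}\{wh\xi_v,\xi_v^d\}-\{h\xi_v,w\xi_v^d\}=-(d+1)h\xi_v^d.\end{equation}
A homomorphism is \textit{trivial} if it kills all brackets. Letting $w$ in (\ref{id}) run through the coordinates of an embedding of $M$, we see that $S_d=\{S_1,S_d\}$. So a homomorphism of $S(M)$ that is trivial on $S_1=Vect(M)$ is zero. Put $I(f)=\int_Pf\omega^n$ if $P$ is compact, and $I=0$ otherwise. As is well known, the brackets in $\ci(P)$ span $\ker I$. The trivial homomorphisms of $\ci(P)$ are therefore the maps $f\mapsto I(f)Z$.

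A scalar operator is \textit{regular} at $y$ if, near $y$, its order is constant and its principal symbol is non-zero at each point. Let $\cU$ be a maximal filter of non-empty open subsets of $O$, and let $\D_\cU=\varinjlim_{V\in\cU}\D(V)$. The set where an operator is regular and the interior of the set where it vanishes have dense union, so one of them belongs to $\cU$. Hence $\D_\cU$ \textit{has no zero divisors}. An identity holds in $\D(O)$ as soon as it holds in every $\D_\cU$.

The next lemma adapts Joseph's proof of Bernstein's inequality \cite{Be}.

\begin{lem}\label{growth}
Let $a_1,b_1,\dots,a_m,b_m\in\D(O)$. Suppose that operators with different indices commute, that $[b_i,a_i]=a_i$, and that $a_1\cdots a_m\ne0$. Then $m\le\dim N$.
\end{lem}

\textit{Proof.} Choose $y$ at which all $a_i$ are regular, so that $(a^\gamma)_y\neq0$ for every multi-index $\gamma$. Let $l\ge1$ bound the orders of the $a_i$ and $b_i$. Consider $T=\sum\lambda_{\alpha\beta}a^\alpha b^\beta$, with $|\alpha|,|\beta|\le j$ and constants $\lambda_{\alpha\beta}$ not all zero. A polynomial of degree at most $mj$ in the $ad\,b_i$ isolates one value of $\alpha$. At most $j$ commutators with the $a_i$ then produce a non-zero multiple of some $a^\gamma$. So the coefficients of $T$ have a non-zero $(m+1)jl$-jet at $y$. Since $T$ has order at most $2jl$, these jets lie in a space of dimension $O(j^{2\dim N})$. The number of pairs $(\alpha,\beta)$ grows like $j^{2m}$.\bx

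Let $\pi:O\to U$ be smooth, with components $\pi^i=u^i\circ\pi$. For an operator $B$ put
\[B^\eta=e^{-\eta\pi}Be^{\eta\pi}=B+[B,\eta\pi]+\cdots,\qquad \eta\pi=\textstyle\sum\eta_i\pi^i.\]
This is a polynomial in $\eta$, and the chain rule reads
\begin{equation}\label{chain}B\circ\pi^*h=\sum_\beta\frac1{\beta!}\pi^*(\p^\beta h)\,\p_\eta^\beta B^\eta|_{\eta=0}\qquad(h\in\ci(U)).\end{equation}
We say that a homomorphism $Q:\cS(U)\to\D(O)$ is \textit{carried by} $\pi$ if some operator in its image has a non-zero value at every point, and if for each $a\in\cS(U)$ there is a polynomial $F_a\in\D(O)[\eta]$ such that
\begin{equation}\label{carr}Q(ha)=\sum_\beta\frac1{\beta!}\pi^*(\p^\beta h)\,\p_\eta^\beta F_a(0)\qquad(h\in\ci(U)).\end{equation}
The same definition applies to $S_1(U)$ and to operators on a bundle. One then has $Q(e^{\eta u}a)=e^{\eta\pi}F_a(\eta)$, and consequently
\begin{equation}\label{Fha}F_{ha}=\sum_\beta\frac1{\beta!}\pi^*(\p^\beta h)\,\p_\eta^\beta F_a,\end{equation}
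\begin{equation}\label{main}Q(f)^\eta F_a-F_a\,Q(f)=F_{a\{f,\eta u\}}+F_{\{f,a\}}.\end{equation}
Here and below, linear maps of $a$ are extended linearly over $\C[\eta]$. Thus $F_{a\{f,\eta u\}}$ means $\sum\eta_iF_{a\{f,u^i\}}$.

\section{Particular homomorphisms}

\textbf{1.} A \textit{frame} on $O$ consists of a smooth map $\pi:O\to U$, a homomorphism of associative algebras $\mu:\cS(U)\to\D(O)$ that equals $\pi^*$ on $\ci(U)$, and operators $\nabla_1,\dots,\nabla_{2n},c$. We require that $c$ commute with the $\nabla_a$ and the values of $\mu$, and that
\[[\nabla_a,\mu(h)]=\mu(\p_ah),\qquad[\nabla_a,\nabla_b]=\omega(\p_a,\p_b)\,c\qquad(\p_a=\p/\p z^a).\]
For $\ci(P)$ one has $\mu=\pi^*$. For $S(M)$ the momenta $\mu(\xi_i)$ may have positive order. The usual computation shows that the \textit{prequantization}
\[Q_0(f)=\mu(f)\,c+\sum_a\mu(\{f,z^a\})\,\nabla_a\]
is a homomorphism.

\medskip
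\textbf{2.} Let $\m$ be the ideal of the origin in the Poisson algebra $\C[\zeta]$ of polynomials in $2n$ Darboux variables. Let $R:\m^2\to\D(O)$ be a linear map whose values commute with the frame, and put
\begin{equation}\label{std}Q(f)=Q_0(f)+\sum_{|\alpha|\ge2}\frac1{\alpha!}\mu(\p^\alpha f)\,R(\zeta^\alpha).\end{equation}
This makes sense for polynomial $f$, and for all $f$ if $R$ kills a power of $\m$. Let $\tau f$ be the part of degree at least $2$ in the Taylor series of $\zeta\mapsto f(z+\zeta)$. Then
\[\tau\{f,g\}=\{\tau f,\tau g\}_\zeta+H_f(\tau g)-H_g(\tau f).\]
Extending $R$ linearly with respect to $\mu$, we obtain
\[[Q(f),Q(g)]-Q(\{f,g\})=[R(\tau f),R(\tau g)]-R(\{\tau f,\tau g\}_\zeta).\]
The $\tau f$ with polynomial $f$ generate the $\C[z]$-module $\C[z]\otimes\m^2$. Hence $Q$ is a homomorphism if and only if $R$ is one. We call $Q$ \textit{standard} if $R$ is a homomorphism that factors through one of the finite-dimensional Lie algebras $\m^2/\m^{r+1}$. A decomposition of this kind is familiar for modules with compatible actions of functions and vector fields \cite{BIN}.

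\medskip
\textbf{3.} Let $\cS=S(M)$ with $n=1$, and take a frame in which $\nabla_\xi$ is a nowhere vanishing \textit{function}. Then
\begin{equation}\label{exc}Q(f)=Q_0(f)+c\,\nabla_\xi^{-1}\mu(f_{\xi\xi})\nabla_\xi^{-1}\end{equation}
is a homomorphism, which we call \textit{exceptional}. To see this, omit $\mu$ from the notation and consider the Lie derivative of $1$-forms,
\[\tilde Q(f)=Q_0(f)+\begin{pmatrix}f_{x\xi}&-f_{xx}\\ f_{\xi\xi}&-f_{x\xi}\end{pmatrix}.\]
It is a homomorphism, and $\tilde Q(f)\nabla=\nabla Q_0(f)$ for the column $\nabla=(\nabla_x,\nabla_\xi)^T$. The rows that annihilate $\nabla$ form a free left module with generator
\[\ell=(\nabla_\xi,\,-\nabla_\xi\nabla_x\nabla_\xi^{-1})=(\nabla_\xi,\,-\nabla_x+c\nabla_\xi^{-1}).\]
So $\ell\,\tilde Q(f)=Q(f)\,\ell$ defines a homomorphism $Q$. Using
\[\nabla_\xi Q_0(f)=Q_0(f)\nabla_\xi+f_{\xi\xi}\nabla_x-f_{x\xi}\nabla_\xi,\]
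we find that the first entry of $\ell\,\tilde Q(f)$ is $Q_0(f)\nabla_\xi+c\nabla_\xi^{-1}f_{\xi\xi}$. This is (\ref{exc}).

For example, on the half-plane $\{(x,t):t>0\}$ take a constant $c\ne0$ and $\mu(x)=x$, $\mu(\xi)=\p_t$, $\nabla_x=\p_x-c\p_t$, $\nabla_\xi=-t$. Then
\[Q(\xi^2)=2\p_x\p_t-c\Big(\p_t^2-\frac2{t^2}\Big).\]
One recognizes the first rational solution of the Korteweg--de Vries equation \cite{AMM}. Here $(ad\,Q(\xi^2))^2x=8ct^{-3}$, whereas this expression vanishes for a standard homomorphism carried by $x$.

\medskip
\textbf{4.} Standard or exceptional homomorphisms $Q_1,\dots,Q_k$ are \textit{independent} if the ingredients $\mu,\nabla_a,c,R$ of each commute with those of the others. Their sum is then a homomorphism, and
\begin{equation}\label{bound}k\dim P\le\dim N.\end{equation}
Indeed, replacing $\nabla_{x^i}$ by $\nabla_{x^i}+c\mu(\xi_i)$ makes the $\nabla_a$ commute, and Lemma \ref{growth} applies to the pairs $\mu(z^a)$, $\mu(z^a)\nabla_a$.

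If $k=1$ and $\dim N=\dim P$, then $R=0$. Otherwise $R$ would be non-zero on the simple subalgebra $\mathfrak{sp}_{2n}$ of quadratic forms, which generates $\m^2$ as a Lie ideal. This would supply one more pair for Lemma \ref{growth}.

\section{Localization of a homomorphism}

In this section $\cL$ is $\ci(P)$ or $S_1=Vect(M)$, and operators act on an arbitrary vector bundle $E$ over $N$. For open $V\subset X$, let $\cL_V$ consist of the elements with compact support in $V$. Let $\cL^0_V\subset\cL_V$ be the subspace of zero integral in the first case, and $\cL_V$ itself in the second. It is an ideal of $\cL$.

Let $V$ be connected and relatively compact in a chart $V'$. We shall use the following fact.

\medskip\noindent
(F) \textit{There are $g_1,\dots,g_m\in\cL_{V'}$ such that $\cL_V^0\subset\sum\{g_l,\cL_V\}$. Moreover, each element of $\cL^0_V$ is a sum of $2\dim X$ brackets of elements of $\cL_V^0$.}

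\medskip\noindent
For vector fields this is (\ref{id2}) with $d=1$, after a cut-off. A function of zero integral is a compactly supported divergence $\sum\{z^a,f_a\}$. One cuts off the $z^a$ and, for the second statement, corrects the integrals by bumps with disjoint supports.

\begin{lem}\label{codim}
Let $U$ be a coordinate ball and $\h\subset\cL_U$ a subalgebra of finite codimension. Then there are a finite set $\Sigma\subset U$ and an integer $r$ such that $\h$ contains every $f\in\cL_U^0$ whose $r$-jet vanishes on $\Sigma$. Both $|\Sigma|$ and $r$ are bounded in terms of the codimension.
\end{lem}

\textit{Proof.} The kernel $\h_1$ of the action of $\h$ on $\cL_U/\h$ has bounded codimension. Consider the $h\in C_c^\infty(U)$ for which $h$ and all $u^ih$ lie in $\h_1$; for vector fields, require this of all $h\xi_i$ and $x^ih\xi_i$. They generate an ideal $J$ of bounded codimension in $C_c^\infty(U)$. By Hadamard's lemma, $J$ contains the functions with vanishing $r$-jet on a finite set $\Sigma$, with $r$ and $|\Sigma|$ bounded.

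For vector fields, (\ref{id}) gives $J\xi_i\subset\h$, and we are done. For functions it gives $\p_aJ\subset\h$. If $f\in\cL^0_U$ has vanishing $r$-jet on $\Sigma$, write $f\omega^n=d\theta$ with $\theta$ compactly supported. Near each point of $\Sigma$ there is a primitive with vanishing $r$-jet. Adding an exact form, we make $\theta$ agree with these primitives. Hence $f\in\sum\p_aJ$.\bx

The next lemma will exclude homomorphisms concentrated at a fixed point or at infinity. Its first step is L\"owner's criterion of rationality by divided differences \cite{Lo}.

\begin{lem}\label{rat}
Let $\cR$ be $\C(t)$ or the ring of rational functions regular at $0$. Let $\g$ be a Lie algebra and an $\cR$-module. Suppose that for each $e\in\g$ there are finitely many $a_i,b_i\in\g$ with
\begin{equation}\label{fact}\phi\psi\,e=\sum_i[\phi a_i,\psi b_i]\qquad(\phi,\psi\in\cR).\end{equation}
If $Q:\g\to\D(O,E)$ is a homomorphism and $e\in\g$, then there is a non-zero $\phi\in\cR$ such that $Q(\phi\cR e)=0$ on some non-empty open subset of $O$.
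\end{lem}

\textit{Proof.} Put $r_s=(t-s)^{-1}$, where $s$ ranges over an uncountable set $\Omega\subset\C^*$. We shall shrink $O$ and $\Omega$ finitely many times, keeping $\Omega$ uncountable.

(i) We first arrange that $q(s)Q(r_se)$ is polynomial in $s\in\Omega$, for some $q\in\ci(O)[s]$ that is non-zero at each point of $O$. We may assume that all $Q(r_sa_i)$ and $Q(r_sb_i)$ have order at most $m$. The $m$-jets of the coefficients of the $Q(r_sb_i)$ form a section $\beta_s$ of a bundle of finite rank. Near a point where the $\beta_s$ span a space of maximal dimension, there is a relation $\sum_{j=1}^l\lambda_j\beta_{s_j}=0$ with distinct $s_j$, smooth $\lambda_j$, and $\lambda_l=1$. The value at $y$ of $[Q(r_sa_i),Q(r_{s_j}b_i)]$ is linear in $\beta_{s_j}(y)$. So (\ref{fact}) gives, for $s\in\Omega$ different from the $s_j$,
\[0=\sum_j\lambda_jQ(r_sr_{s_j}e)=\sum_j\lambda_j\frac{Q(r_se)-Q(r_{s_j}e)}{s-s_j}.\]
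It remains to clear denominators.

(ii) Next we arrange that the $Q(r_se)$, $s\in\Omega$, span a finite-dimensional space over $\C$. Apply (i) to the $b_i$, with a common $q$. Let $s_0\in\C^*$ be \textit{arbitrary}. We have
\[Q(r_se)-Q(r_{s_0}e)=(s-s_0)\sum_i[Q(r_{s_0}a_i),Q(r_sb_i)],\]
and the sum becomes polynomial in $s\in\Omega$ after multiplication by a power of $q(s)$. So, where $q(s)\neq0$, the operator $Q(r_se)$ is given by a rational function $G(s)$ whose denominator is a power of $q$. This function does not depend on $s_0$. The displayed equation is an identity of rational functions. Putting $s=s_0$ in it, we get
\begin{equation}\label{all}Q(r_{s_0}e)=G(s_0)\quad\mbox{wherever }q(s_0)\ne0.\end{equation}

Shrink $O$ so that $q$ has constant degree and smooth, everywhere distinct roots $\rho_j$ of constant multiplicities. We may also assume that each $\rho_j$ is constant or has nowhere vanishing differential. Expand $G$ in partial fractions; the coefficients are smooth. Suppose that a non-constant root $\rho_j$ is a pole. Choose $y_0$ at which its top coefficient is non-zero and $s_0=\rho_j(y_0)\neq0$. Then $G(s_0)$ is unbounded near $y_0$, which contradicts (\ref{all}). So all poles are constant, and the claim follows after removing them from $\Omega$.

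(iii) Apply (ii) to the $a_i$. Some non-zero linear combination $\phi$ of the $r_s$ then satisfies $Q(\phi a_i)=0$ for all $i$. Now use (\ref{fact}).\bx

\begin{prop}\label{loc}
Let $Q:\cL\to\D(O,E)$ be a non-trivial homomorphism. After shrinking $O$, there are a coordinate ball $U$, a smooth map $\pi:O\to U$ with relatively compact image, and a homomorphism $Q_1$ of $\ci(U)$, resp. $S_1(U)$, carried by $\pi$, such that $Q=Q_1$ on $\cL_U^0$.
\end{prop}

\textit{Proof.} (i) Call $p\in X$ \textit{tame} if the orders of the operators in $Q(\cL_U)$ are bounded for some ball $U\ni p$. We show, by a gliding hump as in \cite{BC}, that the other points do not accumulate.

Otherwise there are disjoint balls $V_i'$ inside a compact set, and smaller balls $V_i$ on whose $\cL^0_{V_i}$ the order is unbounded. By (F) there are $g_i\in\cL_{V_i'}$ and $f_i\in\cL_{V_i}$ with
\[\mbox{ord}\,Q(\{g_i,f_i\})>i+\mbox{ord}\,Q(g_i).\]
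Rescale the $f_i$ so that $f=\sum f_i$ is smooth. As $\{g_i,f\}=\{g_i,f_i\}$, the order of $Q(f)$ exceeds every $i$. This is absurd.

(ii) We claim that, for some ball $U$, the order is bounded on $\cL_U$ and $Q(\cL_U^0)\ne0$. Suppose not. By (F) and a partition of unity, $Q$ kills $\cL_V^0$ whenever $V$ is as in (F) and consists of tame points.

Let $p$ be the only non-tame point in a small ball $U$. Then $Q$ kills $\cL^0_{U\setminus\{p\}}$, so $Q|_{\cL_U^0}$ factors through the algebra of germs at $p$. Assume $x^1(p)=0$ and put $t=x^1$. The germs $\phi(t)\xi_1$, with $\phi$ rational and regular at $0$, form an algebra that satisfies (\ref{fact}), by (\ref{id}). Lemma \ref{rat} gives $Q(t^j\xi_1)=0$ for some $j$ on a non-empty open set. Brackets with $\xi_1$ then give $Q(\xi_1)=0$ there. This applies inside every open subset of $O$, so $Q(\xi_1)=0$ on $O$. Since $\{\xi_1,\cdot\}$ is surjective on germs, $Q(\cL_U^0)=0$. It follows that $Q$ kills $\cL_V^0$ for every $V$ as in (F).

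Now take a fine triangulation of $X$. In its barycentric subdivision, the open stars of the barycentres of the simplices of a given dimension form a locally finite family of disjoint sets $V_1,V_2,\dots$ as in (F). These $\dim X+1$ families cover $X$. If a family is infinite, then $Q$ induces a homomorphism of
\[\g=\prod_i\cL_{V_i}^0\Big/\bigoplus_i\cL^0_{V_i}.\]
Let $\phi\in\C(t)$ act on the $i$-th factor by $\phi(1/i)$, for large $i$. The second part of (F) gives (\ref{fact}). Lemma \ref{rat}, applied inside every open subset of $O$, shows that $Q(\g)=0$. By a partition of unity, each bracket in $\cL$ is a sum of $\dim X+1$ elements of the products $\prod\cL^0_{V_i}$. So $Q$ is trivial, a contradiction.

(iii) Let $U$ be as in (ii). The subalgebras $\{f\in\cL_U:Q(f)_y=0\}$ have bounded codimension. By Lemma \ref{codim}, the map $f\mapsto Q(f)_y$ on $\cL_U^0$ is given by a unique vector-valued distribution with finite support $\Sigma(y)$. Its order and $|\Sigma(y)|$ are bounded.

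The set $\Sigma(y)$ meets a ball $V\subset U$ exactly when $Q(\cL_V^0)_y\neq0$, and this condition is open in $y$. Work near a point where $|\Sigma(y)|$ is maximal, and replace $U$ by a small ball around one of the points of the support. Then $\Sigma(y)=\{\pi(y)\}$ with $\pi$ continuous, and we may assume that $\pi(O)$ is relatively compact in $U$.

Choose $y_0$ at which the order $r$ of the distribution is maximal, and a scalar component $\ell_y$ that has order $r$ at $y_0$. The function $y\mapsto\ell_y(h)$ is smooth for each $h\in\ci(U)$. For a generic linear function $w$, the number $w(\pi(y))$ is a simple root of the polynomial $s\mapsto\ell_y((w-s)^{r+1})$ at $y=y_0$, and it is a root for every $y$. By the implicit function theorem, $\pi$ is smooth near $y_0$. Evaluating the distributions on polynomials shows that their coefficients are smooth as well.

We have obtained a formula (\ref{carr}), which defines $Q_1$. It is a homomorphism, because every element over $U$ agrees near $\overline{\pi(O)}$ with an element of $\cL_U^0$. A last shrinking of $O$ makes some operator in its image non-zero at every point.\bx

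\begin{theo}\label{tE}
Let $E$ be a vector bundle over $N$. If $\dim N<\dim P$, every homomorphism $\ci(P)\to\D(N,E)$ is trivial. If $\dim N<\dim M$, every homomorphism $Vect(M)\to\D(N,E)$ is zero.
\end{theo}

\textit{Proof.} It suffices to show that a map $\pi$ carrying a homomorphism $Q_1$ is a submersion on a dense open set. If not, we can shrink $O$ and $U$ so that $\pi(O)\subset\{w=0\}$, where $\{g,w\}$ vanishes nowhere for some element $g$ of the algebra. The ideal $\ker Q_1$ contains all multiples of some power $w^j$. From
\[\{g,w^jf\}=jw^{j-1}\{g,w\}f+w^j\{g,f\}\]
we see that it contains all multiples of $w^{j-1}$. By induction $Q_1=0$, a contradiction.\bx

\section{Homomorphisms of the Lie algebra \boldmath{$\ci(P)$}}

From now on operators are scalar. The following lemma holds for both algebras $\cS$.

\begin{lem}\label{normal}
Let $Q:\cS(U)\to\D(O)$ be carried by $\pi$, with $\deg F_a\le\nu$ for all $a$. Suppose that $\pi^*$ extends to a homomorphism of associative algebras $\mu:\cS(U)\to\D(O)$ such that
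\begin{equation}\label{equi}[Q(f),\mu(h)]=\mu(\{f,h\}).\end{equation}
Then $Q$ is standard.
\end{lem}

\textit{Proof.} Put
\[A_\alpha=\sum_{\beta\le\alpha}\binom\alpha\beta\mu((-z)^{\alpha-\beta})\,Q(z^\beta).\]
This operator vanishes when $\alpha$ has degree greater than $\nu$ in the base variables. The formula $Q(f)=\sum\mu(\p^\alpha f)A_\alpha/\alpha!$ holds for polynomials, and hence, by (\ref{carr}), for all $f$. Write $c=Q(1)$ and $A_a=Q(z^a)-\mu(z^a)c$. The operator $c$ commutes with the values of $Q$ and $\mu$.

Equation (\ref{equi}) gives
\[[A_a,\mu(h)]=\mu(\{z^a,h\}),\qquad[A_\alpha,\mu(h)]=0\quad(|\alpha|\ge2).\]
It also gives $[Q(z^a),A_\alpha]=0$ for all $\alpha$, because $(z-z')^\alpha$ is invariant under simultaneous translations of $z$ and $z'$. Therefore $[A_a,A_b]=-\{z^a,z^b\}c$, and $[A_a,A_\alpha]=0$ for $|\alpha|\ge2$.

So $\nabla_{x^i}=A_{\xi_i}$ and $\nabla_{\xi_i}=-A_{x^i}$ define a frame, and (\ref{std}) holds with $R(\zeta^\alpha)=A_\alpha$. By Section 3, $R$ is a homomorphism. It kills $(\zeta^1)^d$ for large $d$. The forms of degree $d$ are an irreducible $\mathfrak{sp}_{2n}$-module, so $R$ kills a power of $\m$.\bx

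Let $Q:\ci(P)\to\D(O)$ be non-trivial, and let $Q_1$ be given by Proposition \ref{loc}. Work in $\D_\cU[\eta]$. Let $\nu$ be the degree of $F_1$ and $L\neq0$ its leading form. By (\ref{Fha}), $F_h$ has degree at most $\nu$, with component $\pi^*(h)L$ in that degree. For $a=1$, the right side of (\ref{main}) therefore has degree at most $\nu+1$. Since $\D_\cU[\eta]$ has no zero divisors, $Q_1(f)^\eta$ has degree at most one, and
\[[Q_1(f),\eta\pi]\,L=\pi^*(\{f,\eta z\})\,L.\]
We cancel $L$ and let $\cU$ vary. By (\ref{chain}), equation (\ref{equi}) holds with $\mu=\pi^*$. Thus $Q_1$ is standard.

We now split $Q_1$ off. For $f\in\ci(P)$ and $h$ in the ideal $\cL_U^0$,
\[[Q(f),Q_1(h)]=Q(\{f,h\})=[Q_1(f),Q_1(h)].\]
The operators $Q_1(h)$ exhaust the image of $Q_1$. So $Q'=Q-Q_1$ commutes with this image, and is therefore a homomorphism. An operator $B$ that commutes with the image of $Q_1$ satisfies $B^\eta F_a=F_aB$. Comparing degrees in each $\D_\cU[\eta]$, we get $B^\eta=B$. Hence $B$ commutes with $\pi^*$, and so with all ingredients of $Q_1$, which are built from $\pi^*$ and $Q_1$.

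If $Q'$ is non-trivial, we repeat the construction with $Q'$ on a smaller open set. The image of the next summand $Q_2$ lies in that of $Q'$. The last remark, applied first to $Q_1$ and then to $Q_2$, shows that they are independent. The same holds for the later summands, and by (\ref{bound}) the process stops. As it can be started inside any open set, we have proved the following.

\begin{theo}\label{tP}
A linear map $Q:\ci(P)\to\D(N)$ is a Lie algebra homomorphism if and only if each point of some dense open subset of $N$ has a neighbourhood on which
\[Q(f)=Q_1(f)+\dots+Q_k(f)+I(f)Z.\]
Here $k\ge0$, the $Q_j$ are independent standard homomorphisms, and the operator $Z$ commutes with their ingredients. Necessarily $k\dim P\le\dim N$.
\end{theo}

The ingredients can really degenerate outside the dense set. For instance, the diagonal action of $\ci(P)$ on $P\times P$ lifts to the blow-up of the diagonal, and its operators $\nabla_a$ are singular along the exceptional divisor.

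\section{Homomorphisms of the Lie algebra \boldmath{$S(M)$}}

A non-zero homomorphism $S(M)\to\D(O)$ is non-trivial on $S_1$, so Proposition \ref{loc} applies to its restriction. Formula (\ref{id2}) expresses $h\xi_v^d$ through brackets of the vector fields $h\xi_v$ and $wh\xi_v$ with two fixed elements. The powers $\xi_v^d$ span the forms of degree $d$. In view of (\ref{chain}), on elements compactly supported over a slightly smaller ball $U$, the homomorphism agrees with a homomorphism of $S(U)$ carried by $\pi$. We denote the latter by $Q$ and determine it in three steps.

\medskip
\textbf{1.} \textit{The degrees.} Work in $\D_\cU[\eta]$. No $S_e$ is killed by $Q$, because the Lie ideal it generates contains $S_0$, then $S_1=\{S_2,S_0\}$, and then everything. By (\ref{Fha}) and (\ref{carr}), the numbers
\[\nu_e=\max_{a\in S_e}\deg F_a,\qquad T=\max_{f\in S_2}\deg Q(f)^\eta\]
are therefore non-negative integers. For $a\in S_e$, let $L(a)$ and $L'(a)$ be the components of $F_a$ of degrees $\nu_e$ and $\nu_e-1$. For $f\in S_2$, let $B(f)$ and $B'(f)$ be those of $Q(f)^\eta$ of degrees $T$ and $T-1$. By (\ref{Fha}),
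\begin{equation}\label{LL}L(ha)=\pi^*(h)L(a),\qquad L'(x^ja)=\pi^jL'(a)+\p_{\eta_j}L(a).\end{equation}

Take $f\in S_2$ and $a\in S_e$ in (\ref{main}). The right side has degree at most $\nu_{e+1}+1$, with component $L(a\{f,\eta x\})$ in that degree. This component is not always zero, since for each fixed $\eta\ne0$ the elements $a\{f,\eta x\}$ span $S_{e+1}$. If $T=0$, we would get $\nu_{e+1}<\nu_e$ for all $e$, which is impossible. Hence $T\ge1$, and
\begin{equation}\label{top}T+\nu_e=\nu_{e+1}+1,\qquad B(f)L(a)=L(a\{f,\eta x\}).\end{equation}
In particular $B(x^jf)=\pi^jB(f)$.

Suppose that $T\ge2$. The term $F_aQ(f)$ then does not contribute to the next component of (\ref{main}), which reads
\[B'(f)L(a)+B(f)L'(a)=L'(a\{f,\eta x\})+L(\{f,a\}).\]
Write this equation for $x^jf$, and subtract $\pi^j$ times the equation for $f$. Multiply by $\eta_j$ and sum over $j$. By (\ref{LL}) and Euler's identity,
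\[\beta(f)L(a)=\nu_{e+1}L(a\{f,\eta x\})+L(f\{\eta x,a\}),\]
where $\beta(f)=\sum\eta_j(B'(x^jf)-\pi^jB'(f))$ does not depend on $a$. For $f=\xi_v^2$ and $a=\xi_v^e$ one has $f\{\eta x,a\}=-\frac e2\,a\{f,\eta x\}$, so
\[\beta(\xi_v^2)L(\xi_v^e)=\Big(\nu_{e+1}-\frac e2\Big)B(\xi_v^2)L(\xi_v^e).\]
We have $L(1)\ne0$, and we can choose $v$ with $L(\xi_v)\ne0$. Then $B(\xi_v^2)\neq0$ by (\ref{top}). The cases $e=0$ and $e=1$ give $\nu_1=\nu_2-\frac12$, which is absurd for integers. Thus $T=1$, and all $\nu_e$ have the same value $\nu$.

\medskip
\textbf{2.} \textit{The momenta.} Now (\ref{main}) shows, for all $f,a\in S(U)$, that $Q(f)^\eta$ has degree at most one and that
\begin{equation}\label{top2}[Q(f),\eta\pi]\,L(a)=L(a\{f,\eta x\}).\end{equation}
We claim that $[Q(\xi_v^2),\eta\pi]=2\langle\eta,v\rangle\hx_v$, with $\hx_v\in\D_\cU$, for a spanning set of vectors $v$. This is clear if $n=1$. If $n\ge2$, choose $v$ so that $L(1)$ does not vanish identically on the hyperplane $\langle\eta,v\rangle=0$, and use (\ref{top2}) with $a=1$.

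It follows that $L(\xi_va)=\hx_vL(a)$ for all $a$. Together with (\ref{LL}), this shows that for every $h\in S(U)$ there is a unique $\mu(h)\in\D_\cU$ with $L(ha)=\mu(h)L(a)$ for all $a$. Clearly $\mu$ is an algebra homomorphism extending $\pi^*$, and (\ref{top2}) becomes
\begin{equation}\label{mom}[Q(f),\pi^i]=\mu(f_{\xi_i}).\end{equation}
The left side is defined on all of $O$ and does not depend on $\cU$. So we obtain a homomorphism $\mu:S(U)\to\D(O)$ satisfying (\ref{mom}). Likewise, a bound for $\deg F_a$ on $S_1$ is valid for all $a$.

Consider the defect
\[\Delta(f,h)=[Q(f),\mu(h)]-\mu(\{f,h\}).\]
It is a derivation in $h$ along $\mu$. It vanishes for $h\in S_0$, by (\ref{chain}) and (\ref{mom}). Hence it is $S_0$-linear in $h$ and commutes with $\pi$. The Jacobi identity for $Q(f)$, $Q(g)$ and $\pi^i$ gives
\begin{equation}\label{sym}\Delta(f,g_{\xi_i})=\Delta(g,f_{\xi_i}).\end{equation}
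So $\Delta$ is also $S_0$-linear in $f$, and it vanishes for $f\in S_0\oplus S_1$. Moreover, $\Delta=0$ as soon as all $\Delta(\xi_v^2,\xi_{v'})$ vanish: then $\Delta(\xi_v^2,\cdot)=0$, and (\ref{sym}) with $g=\xi_i^2$ gives $\Delta(\cdot,\xi_i)=0$.

For $f=\xi_v^2$ and $g=\xi_{v'}^2$, equation (\ref{sym}) reads
\[v'^i\,\Delta(\xi_v^2,\xi_{v'})=v^i\,\Delta(\xi_{v'}^2,\xi_v)\qquad(1\le i\le n).\]
Thus $\Delta(\xi_v^2,\xi_{v'})=0$ for independent $v,v'$. If $n\ge2$, such pairs are dense, so $\Delta=0$. Then $Q$ is standard, by Lemma \ref{normal}.

\medskip
\textbf{3.} \textit{The case $n=1$.} Put $\hx=\mu(\xi)$, $\Theta=Q(\xi^2/2)$, and $\delta=[\Theta,\hx]=\Delta(\xi^2/2,\xi)$. If $\delta=0$, then $Q$ is standard as before. Otherwise, work in a ring $\D_\cU$ in which $\delta\ne0$.

For $b\in S_0\oplus S_1$ we have $\Delta(b,\cdot)=0$, and hence
\[[Q(b),\Delta(f,h)]=\Delta(\{b,f\},h)+\Delta(f,\{b,h\}).\]
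Taking $b=e^{\eta x}$ and $b=e^{\eta x}\xi$, we find
\begin{equation}\label{wt}[F_1,\delta]=0,\qquad[F_\xi,\delta]=-3\eta\delta.\end{equation}
In particular $\nu\ge1$.

Suppose that $\nu\ge2$. Then $\delta$ commutes with $L(1)$ and with $L(\xi)=\hx L(1)$, hence with $\hx$. So $\Theta e^{s\hx}=e^{s\hx}(\Theta+s\delta)$ as formal series in $s$. Write
\[A=e^{-s\hx}\sum_j\frac{s^j}{j!}F_{\xi^j}=\sum_{i=0}^\nu\eta^iA_i(s).\]
Equation (\ref{main}), with $f=\xi^2/2$ and $a=e^{s\xi}$, becomes $\eta\,\p_sA=s\delta A+[\Theta,A]$. That is,
\[\p_sA_{i-1}=s\delta A_i+[\Theta,A_i],\qquad A_{-1}=A_{\nu+1}=0.\]
So $A_\nu$ is non-zero and independent of $s$, and inductively $A_{\nu-j}$ is a polynomial of degree exactly $2j$ in $s$. The equation for $i=0$ is then impossible.

Therefore $\nu=1$. Put $c=Q(1)$, $D=Q(\xi)$ and $C=Q(x)-\pi c$. Then
\begin{equation}\label{one}Q(ha)=\pi^*(h)Q(a)+\pi^*(h_x)\mu(a)C\qquad(h\in S_0).\end{equation}
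The operators $c$ and $D$ commute with each other and with $\hx$, $C$, $\delta$. Let a prime now denote the derivation $[\hx,\cdot]$. Then $C'=1$, and (\ref{wt}) gives
\[[C,\delta]=0,\qquad\delta'C=-3\delta.\]
Apply $ad\,\Theta$ to (\ref{one}) with $h=x$ and $a=\xi^j$. This yields
\[Q(\xi^{j+1})=\hx\,Q(\xi^j)+[\Theta,\hx^j]\,C+\hx^j(D-c\hx).\]
Set $W=\delta C$, so that $W'=-2\delta$ commutes with $W$. The recursion gives
\[Q(\xi^2)=2\hx D-c\hx^2+W,\qquad Q(\xi^3)=3\hx^2D-2c\hx^3+\tfrac32(\hx W+W\hx).\]
These two operators must commute. The terms containing $D$ cancel from their commutator, and what remains is
\[\tfrac12cW'''-3WW'=0.\]
From $\delta'C=-3\delta$ we get, by induction,
\begin{equation}\label{ind}\delta^{(j)}C^j=(-1)^j\,\tfrac12(j+2)!\;\delta.\end{equation}
So $W'''C^2=-24\delta$, and the preceding equation, multiplied by $C^2$, becomes $\delta(\delta C^3-2c)=0$. Hence $\delta C^3=2c$.

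Orders add in $\D_\cU$, so (\ref{ind}) forces $C$ to have order zero. On a member of $\cU$, then, $C$ is a nowhere vanishing function and $W=2cC^{-2}$. The operators $\nabla_x=D-c\hx$ and $\nabla_\xi=-C$ define a frame there. By (\ref{one}) and the formula for $Q(\xi^2)$, on a possibly smaller member of $\cU$ the exceptional homomorphism of this frame agrees with $Q$ on $S_0$, on $S_1$ and on $\xi^2$. These generate the Lie algebra $S(U)$. So $Q$ is exceptional there.

\medskip
In every case the ingredients are built from $\pi^*$ and $Q$, by (\ref{mom}). The splitting argument of Section 5 therefore applies unchanged, with the ideal of elements compactly supported over $U$. This proves our second classification.

\begin{theo}\label{tS}
A linear map $Q:S(M)\to\D(N)$ is a Lie algebra homomorphism if and only if each point of some dense open subset of $N$ has a neighbourhood on which
\[Q=Q_1+\dots+Q_k.\]
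Here $k\ge0$, the $Q_j$ are independent, and each of them is standard or, if $\dim M=1$, possibly exceptional. Necessarily $2k\dim M\le\dim N$.
\end{theo}

\section{Uniqueness of prequantization}

For $y$ in the dense sets of Theorems \ref{tP} and \ref{tS}, the functional $f\mapsto(Q(f)\varphi)(y)$ is continuous on the Fr\'echet space $\ci(P)$, resp. on each $S_d$. The closed graph theorem gives the first corollary. The second follows from Theorem \ref{tS} and the end of Section 3.

\begin{cor}
For every homomorphism $Q:\cS\to\D(N)$ and every $\varphi\in\ci(N)$, the map $f\mapsto Q(f)\varphi$ is continuous from $\ci(P)$, resp. from each $S_d$, to $\ci(N)$.
\end{cor}

\begin{cor}
If $\dim N<2\dim M$, every homomorphism $S(M)\to\D(N)$ is zero. If $\dim N=2\dim M$, then locally on a dense open set it is zero, a prequantization, or exceptional.
\end{cor}

For $\ci(P)$, the case of equality can be settled on all of $N$.

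\begin{theo}\label{KS}
Let $\Lambda$ be a complex line bundle over a connected manifold $N$ with $\dim N=\dim P$. A linear map $Q:\ci(P)\to\D(N,\Lambda)$ is a non-trivial homomorphism if and only if
\begin{equation}\label{ks}Q(f)=\nabla_{\pi^*H_f}+c\,f\circ\pi+\kappa I(f),\end{equation}
where $\pi:N\to P$ is a local diffeomorphism, $c$ and $\kappa$ are constants, and $\nabla$ is a connection on $\Lambda$ with curvature $c\,\pi^*\omega$.
\end{theo}

\textit{Proof.} Only necessity has to be shown. Apply Theorem \ref{tP} in local trivializations. We have $k\le1$. Where $k=1$, we know that $R=0$, and by the proof of Theorem \ref{tE} we may assume that $\pi$ is a local diffeomorphism. Operators commuting with $\pi^*$ are then functions, so $Q$ has the form (\ref{ks}) locally.

We obtain a dense open set $N_0\cup N_1$ such that $Q$ is trivial on $N_0$ and locally of the form (\ref{ks}) on $N_1\ne\emptyset$. The map $\pi:N_1\to P$ is determined by $Q$. By density, the operators in $Q(\ker I)$ have order at most one. Their symbols define a homomorphism $f\mapsto Y_f$ into vector fields; if $P$ is compact, we extend it by $Y_1=0$. We have $Y_f=0$ on $N_0$ and $Y_f=\pi^*H_f$ on $N_1$.

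Let $y_m\in N_1$ converge to $y$, and put $p_m=\pi(y_m)$. The sequence $p_m$ has an accumulation point. Otherwise some $f$ would have critical points along a subsequence, at which the linear parts of $H_f$ have unbounded eigenvalues. This contradicts the smoothness of $Y_f$ at $y$. Assume then that $p_m\to p$, and take Darboux coordinates centred at $p$. Polynomials in them are extended to $P$ by a cut-off.

Passing to the limit, we find $Y_f(y)=\lambda(df(p))$ for a linear map $\lambda$. Its kernel is stable under $\mathfrak{sp}_{2n}$, so $\lambda$ is zero or bijective. Suppose that $\lambda=0$. The linear parts of the $Y_f$ at $y$ then form a finite-dimensional representation. They all vanish, by Theorem \ref{tE} for a one-point manifold. But for
\[f_m=(x^1-x^1(p_m))(\xi_1-\xi_1(p_m))\]
the field $Y_{f_m}$ vanishes at $y_m$, and its linear part there has the eigenvalue $1$. These fields converge in $C^1$ near $y$ to $Y_{x^1\xi_1}$. This is a contradiction.

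So the $Y_{z^a}$ are pointwise independent near $y$, and $N_1$ is dense there. The point $p$ is determined by the map $f\mapsto Y_f(y)$. Hence $\pi(y')\to p$ whenever $y'\to y$ in $N_1$. The relations
\[Y_{(z^a)^2}=2\pi^aY_{z^a},\qquad Y_{z^a}(\pi^b)=\{z^a,z^b\}\]
now show that $\pi$ extends to a local diffeomorphism near $y$. Thus $\overline{N_1}$ is open, and so it equals $N$.

Near any point, $\kappa$ is recovered from $Q(f)$ with $f$ supported away from the local image of $\pi$. Then $c$ and the $\nabla_a$ are recovered from $Q(1)$ and the $Q(z^a)$. So they extend smoothly. Formula (\ref{ks}), the curvature condition, and the equations $dc=d\kappa=0$ extend by density.\bx

In particular, $c[\pi^*\omega]/2\pi i$ is an integral class. If $N$ is compact and $P$ is simply connected, then $\pi$ is a diffeomorphism, and we recover the Kostant--Souriau condition on $P$ itself.

We close with the purely classical counterpart, known for isomorphisms from \cite{AG}.

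\begin{cor}
Let $(P',\omega')$ be a connected symplectic manifold with $\dim P'\le\dim P$. Every non-trivial homomorphism $\Phi:\ci(P)\to\ci(P')$ has the form $\Phi(f)=c\,f\circ\pi+\kappa I(f)$, where $c,\kappa$ are constants and $\pi:P'\to P$ is a local diffeomorphism with $c\,\pi^*\omega=\omega'$.
\end{cor}

\textit{Proof.} On each Darboux ball of $P'$, compose $\Phi$ with a faithful prequantization $g\mapsto\nabla'_{H_g}+g$. By Theorems \ref{tE} and \ref{KS} and connectedness, the dimensions agree and (\ref{ks}) holds on every ball. Thus $H_{\Phi(f)}=\pi^*H_f$ and
\[\Phi(f)=c\,f\circ\pi+\theta(\pi^*H_f)+\kappa I(f),\qquad\theta=\nabla-\nabla'.\]
If $df$ vanishes at $\pi(y)$, then $d\Phi(f)$ vanishes at $y$, whatever the Hessian of $f$. So $\theta=0$, and the two curvatures coincide.\bx

\begin{thebibliography}{99}
\bibitem{AMM} H. Airault, H. P. McKean, J. Moser, \textit{Rational and elliptic solutions of the Korteweg--de Vries equation and a related many-body problem}, Comm. Pure Appl. Math. \textbf{30} (1977).
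\bibitem{Am} I. Amemiya, \textit{Lie algebra of vector fields and complex structure}, J. Math. Soc. Japan \textbf{27} (1975).
\bibitem{AG} C. J. Atkin, J. Grabowski, \textit{Homomorphisms of the Lie algebras associated with a symplectic manifold}, Compositio Math. \textbf{76} (1990).
\bibitem{BC} W. G. Bade, P. C. Curtis, \textit{Homomorphisms of commutative Banach algebras}, Amer. J. Math. \textbf{82} (1960).
\bibitem{Be} I. N. Bernstein, \textit{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. \textbf{6} (1972).
\bibitem{BIN} Y. Billig, C. Ingalls, A. Nasr, \textit{AV modules of finite type on affine space}, J. Algebra \textbf{623} (2023).
\bibitem{CM} L. Chen, K. Mann, \textit{Structure theorems for actions of homeomorphism groups}, Duke Math. J. \textbf{172} (2023).
\bibitem{Ch} P. R. Chernoff, \textit{Irreducible representations of infinite-dimensional transformation groups and Lie algebras I}, J. Funct. Anal. \textbf{130} (1995).
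\bibitem{GGG} M. J. Gotay, J. Grabowski, H. B. Grundling, \textit{An obstruction to quantizing compact symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{128} (2000).
\bibitem{GGT} M. J. Gotay, H. B. Grundling, G. M. Tuynman, \textit{Obstruction results in quantization theory}, J. Nonlinear Sci. \textbf{6} (1996).
\bibitem{G} J. Grabowski, \textit{Isomorphisms and ideals of the Lie algebras of vector fields}, Invent. Math. \textbf{50} (1978).
\bibitem{GP} J. Grabowski, N. Poncin, \textit{Automorphisms of quantum and classical Poisson algebras}, Compositio Math. \textbf{140} (2004).
\bibitem{Gr} H. J. Groenewold, \textit{On the principles of elementary quantum mechanics}, Physica \textbf{12} (1946).
\bibitem{Hu} S. Hurtado, \textit{Continuity of discrete homomorphisms of diffeomorphism groups}, Geom. Topol. \textbf{19} (2015).
\bibitem{Jo} A. Joseph, \textit{Derivations of Lie brackets and canonical quantisation}, Comm. Math. Phys. \textbf{17} (1970).
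\bibitem{Ko} B. Kostant, \textit{Quantization and unitary representations}, Lecture Notes in Math. \textbf{170}, Springer, 1970.
\bibitem{Lo} K. L\"owner, \textit{\"Uber monotone Matrixfunktionen}, Math. Z. \textbf{38} (1934).
\bibitem{PS} L. E. Pursell, M. E. Shanks, \textit{The Lie algebra of a smooth manifold}, Proc. Amer. Math. Soc. \textbf{5} (1954).
\bibitem{So} J.-M. Souriau, \textit{Structure des syst\`emes dynamiques}, Dunod, 1970.
\bibitem{vH} L. van Hove, \textit{Sur certaines repr\'esentations unitaires d'un groupe infini de transformations}, M\'em. Acad. Roy. Belg. \textbf{26} (1951).
\end{thebibliography}

\end{document}
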